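\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ncGerst}{ncGerst}
\DeclareMathOperator{\ncGrav}{ncGrav}
\DeclareMathOperator{\ncHyperCom}{ncHyperCom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
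\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Uniqueness of the brick operad]{The brick operad is the unique topological model\\ of noncommutative cohomological field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dotsenko, Shadrin and Vallette proved that the complex toric varieties of Loday's associahedra form a nonsymmetric operad, the brick operad, whose homology is the operad $\ncHyperCom$ of noncommutative cohomological field theories. We prove the converse: every simply connected nonsymmetric topological operad with integral homology $\ncHyperCom$ is weakly equivalent to the brick operad, and the equivalence is unique up to homotopy and complex conjugation. On the chain level, we prove that $\ncHyperCom$ is intrinsically formal over every commutative ring; in particular, the brick operad is formal over the integers. We also prove the conjecture of these authors that the brick operad is the homotopy quotient of the noncommutative framed little disks by the circle.
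\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Passing from a topological operad to its homology usually loses information. For the operads of little disks of dimension at least three, Fresse and Willwacher \cite{FW} showed that the rational homotopy type can nevertheless be recovered, provided that one remembers the coproduct on homology and, in dimensions divisible by four, an involution. With torsion coefficients even formality can fail: Salvatore \cite{Sal} proved that the little $2$-disks do not form a formal nonsymmetric (ns) operad in characteristic two.

In \cite{DSV}, Dotsenko, Shadrin and Vallette found ns counterparts of the little $2$-disks, of the framed little $2$-disks, and of the Deligne--Mumford operad. These are, respectively, the operads $\As_{S^1}$ and $\As_{S^1}\rtimes S^1$, and the \emph{brick operad} $\calB$ of complex toric varieties of Loday's associahedra. Their central result \cite[Th.~5.1.1]{DSV} is the isomorphism
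\begin{equation}\label{eq:DSV}
H_\bullet(\calB)\cong\ncHyperCom ,
\end{equation}
which makes $\calB$ a topological model for noncommutative cohomological field theories. Using \cite{GNPR}, they lift it to the chain level over~$\Q$. They also prove that $\As_{S^1}\rtimes S^1$ is formal over~$\mathbb{R}$; formality over $\Q$ is due to Cirici and Horel \cite{CH1}. In positive characteristic, the weight methods of \cite{CH2,DCH} give formality in a range of degrees that depends on the prime.

In this paper, we show that the isomorphism \eqref{eq:DSV} characterises the brick operad.
\begin{itemize}
\item \emph{Every ns topological operad with simply connected components and with integral homology $\ncHyperCom$ is weakly equivalent to $\calB$, and the space of such equivalences has two components, both contractible} (Theorem~\ref{th:main}). Nothing is assumed about the coproduct or about cohomology operations. Without simple connectivity one gets a homology equivalence, which is the best possible conclusion. Likewise, the mod $p$ homology operad determines the $p$-completion of $\calB$ (Theorem~\ref{th:local}).
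\item \emph{Over any commutative ring, every dg ns operad with homology $\ncHyperCom$ is formal} (Theorem~\ref{th:intrinsic}). In particular, $\calB$ is formal over $\Z$. So is $\As_{S^1}\rtimes S^1$ (Proposition~\ref{prop:framed}).
\end{itemize}
We also prove \cite[Conj.~7.4.1]{DSV}: there is a homotopy pushout square of ns operads
\begin{equation}\label{eq:pushout}
\vcenter{\xymatrix@M=5pt{S^1\ar[r]\ar[d]&\As_{S^1}\rtimes S^1\ar[d]\\ {*}\ar[r]&\calB}}
\end{equation}
(Theorem~\ref{th:quotient}). The algebraic version of this statement is in \cite{DSV}, see also \cite{DST}. Its classical prototype is a theorem of Drummond-Cole \cite{DC}, extended in \cite{OV,DHSS}.

The two uniqueness theorems come from obstruction theory, and the main work is to compute the obstruction groups in all arities. For coefficients in the homology of $\calB$, we use the fact that the Stanley--Reisner rings of the associahedra form a simplicial ring, whose homology can be read off from Dyck words. The answer is concentrated in a single parity, and the obstructions have the other one. For coefficients in the higher homotopy groups of $\calB$, we show that the relevant complexes are contractible, without having to know these groups.

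\subsection*{Layout}
Section~\ref{sec:background} collects what we need about brick manifolds and Koszul duality. Section~\ref{sec:def} contains the computation of the obstruction groups. The formality theorems are proved in Section~\ref{sec:formality}, and the characterisation of $\calB$ in Section~\ref{sec:top}. Section~\ref{sec:quotient}, which depends only on Section~\ref{sec:background}, treats the homotopy quotient.

\section{Background, notations, and recollections}\label{sec:background}

Homology has integer coefficients unless others are indicated, and spaces are compactly generated. Weak equivalences and fibrations of operads are defined arity by arity, and $\Map$ is the derived mapping space. The operad $\As$ has one point in each positive arity and is empty in arity zero.

\subsection{Intervals, gaps, and positions}

An \emph{interval} of $\underline n=\{1,\dots,n\}$ is a subset $I=[l,r]$ with $l<r$. It is \emph{proper} if $I\ne\underline n$. Two intervals \emph{cross} if they meet and neither contains the other. A family of intervals is \emph{nested} if no two of its members cross.

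We call the integers $0,1,\dots,n$ \emph{positions}, and think of the position $p$ as lying between the elements $p$ and $p+1$. The positions $1,\dots,n-1$ are the \emph{gaps}, and $\Gap([l,r])=\{l,\dots,r-1\}$. We denote by $d^i$ the increasing injection $\{0,\dots,n\}\to\{0,\dots,n+1\}$ that misses $i$.

For a space or a graded module $M$, the operad $\As_M$ of \cite{DSV} has one factor $M$ for each gap. The composition $\circ_i$ inserts the second word between the letters $i-1$ and $i$ of the first one.

\subsection{Brick manifolds}\label{sec:brick}

We use the description of $\calB(n)$ as a wonderful model \cite[Sec.~5.2]{DSV}, see also \cite[Sec.~3]{DKL}. For $n\ge2$, it is the closure of the torus $(\CC^\times)^{n-1}/\CC^\times$ in the product $\prod_I\mathbb{P}(\CC^{\Gap(I)})$ over all intervals, and $\calB(1)$ is a point. If the inputs of $y$ form the interval $J$ in the composite $x\circ_iy$, then
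\begin{equation}\label{eq:composition}
(x\circ_iy)_I=\begin{cases}y_I,& I\subseteq J,\\ x_{I/J}\text{ extended by zero to the gaps of }J,& I\not\subseteq J,\end{cases}
\end{equation}
where $I/J$ is the image of $I$ after collapsing $J$. The variety $\calB(n)$ is smooth, projective and toric, hence simply connected. The rays of its fan are spanned by the indicator vectors of the sets $\Gap(K)$ for proper intervals $K$, and the cones correspond to nested families. The torus orbits are indexed by planar trees, and composition along a tree identifies a product of open orbits with the corresponding orbit.

Let $U(n)$ be the space of families of complex numbers $(y_K)$, indexed by proper intervals, for which $\{K\mid y_K=0\}$ is nested. The quotient construction \cite{Cox} gives a principal torus bundle $U(n)\to\calB(n)$. Its $I$-component has the homogeneous coordinates
\begin{equation}\label{eq:cox}
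z_{I,g}=\prod_{K\colon g\in\Gap(K),\ I\not\subseteq K}y_K,\qquad g\in\Gap(I).
\end{equation}
Indeed, this formula holds on the torus, and these coordinates have no common zero on $U(n)$.

Consider the ring
\[
S(n)=\Z[x_I]/(x_Ix_J\mid I\text{ and }J\text{ cross}),
\]
where $I$ runs over all intervals, including $\underline n$, and let $S_d(n)$ be its part of polynomial degree $d$. Put
\[
h_I=\sum_{K\supseteq I}x_K,\qquad t_g=h_{[g,g+1]}.
\]
By the standard description of the cohomology of smooth projective toric varieties \cite{BP,Ful}, the sequence $t_1,\dots,t_{n-1}$ is regular, and the quotient of $S(n)$ by it is the torsion free ring $H^\bullet(\calB(n))$. Here $x_K$ is the class of a toric divisor for proper $K$, the element $t_1$ eliminates $x_{\underline n}$, and the elements $t_g-t_1$ are the usual linear relations. By \eqref{eq:cox}, the class of $h_I$ is the first Chern class of the tautological line bundle of the $I$-th projective space. The generators $h_I$, and the quadratic relations between them that we use below, come from the theory of wonderful models \cite{DCP,Yuz}; see also \cite{BES} and \cite[Sec.~1.2]{DHSS}.

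\subsection{The Koszul resolution}\label{sec:koszul}

We write $\calH$ for the operad $\ncHyperCom$ over $\Z$. It has generators $\nu_n$ of arity $n\ge2$ and degree $2n-4$, subject to the relations
\[
\sum_{j=2}^{i}\nu_{n-j+1}\circ_{i-j+1}\nu_j=\sum_{k=2}^{n-i+1}\nu_{n-k+1}\circ_i\nu_k,\qquad 2\le i\le n-1 .
\]
Its part of degree $2w$ is denoted $\calH_w$.

Let $\calE=\As_M$, where $M$ has a basis $a,b$ with $|a|=-2$ and $|b|=-1$, and let $D$ be the derivation with $Da=b$, $Db=0$. Put $\calG=\ker D$ and $\lambda_n=D(a^{\otimes(n-1)})$. These operads are the double suspensions of $\ncGerst$ and $\ncGrav$. A superscript $j$ will indicate the span of the words with $j$ letters $a$. The complex $(M,D)$ is contractible, so in arities $n\ge2$ we have exact sequences of free abelian groups
\begin{equation}\label{eq:ses}
0\to\calG^j\to\calE^j\xrightarrow{\ D\ }\calG^{j-1}\to0,\qquad j\ge0,
\end{equation}
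with $\calG^{-1}=0$. The group $\calG^j(n)$ lies in degree $1-n-j$. It vanishes for $j>n-2$, and $\calG^{n-2}(n)=\Z\lambda_n$.

Let $\calH_\infty$ be the cobar construction of the cooperad dual to $\calG$. Its generators dual to $\calG^j(n)$ have degree $n+j-2$. For a dg operad $(\calQ,\partial)$, morphisms $\calH_\infty\to\calQ$ are the same as solutions of degree $-1$ of the Maurer--Cartan equation
\[
\partial\alpha+\alpha\star\alpha=0,\qquad \alpha\in\prod_{n\ge2}\calG(n)\otimes\calQ(n),
\]
where $\star$ is the sum of all partial compositions \cite[Sec.~6.4, 6.5]{LV}. We write $[-,-]$ for the graded commutator of $\star$.

\begin{proposition}[\cite{DSV}]\label{prop:DSV}
Sending $\nu_n$ to the fundamental class of $\calB(n)$ gives an isomorphism $\calH\to H_\bullet(\calB)$. The element $\kappa=\sum_n\lambda_n\otimes\nu_n$ satisfies $\kappa\star\kappa=0$ and defines a quasi-isomorphism $\calH_\infty\to\calH$.
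\end{proposition}

This is proved over an arbitrary field in \cite[Sec.~4.2, 4.4, Th.~5.1.1]{DSV}. The integral statement follows, since all the groups involved are finitely generated in each arity, and $H_\bullet(\calB)$ and $\calG$ are torsion free.

\section{Deformation complexes of the brick operad}\label{sec:def}

In this section, we compute the groups in which all the obstructions of this paper lie.

\subsection{Hochschild complexes with marked gaps}

\begin{definition}
A \emph{bimodule} is an infinitesimal $\As$-bimodule concentrated in arities $n\ge2$. Equivalently, it is a sequence of abelian groups $V(n)$ with maps $d^0,\dots,d^{n+1}\colon V(n)\to V(n+1)$ satisfying the cosimplicial identities. In terms of the binary product $m$, they are
\[
d^0v=m\circ_2v,\qquad d^iv=v\circ_im\quad(1\le i\le n),\qquad d^{n+1}v=m\circ_1v .
\]
\end{definition}

Composition with the point $\calB(2)$ makes $\calH_w=H_{2w}(\calB)$ and $\pi_q(\calB)$ into bimodules, with $m=\nu_2$ in the first case. For any bimodule $V$, the operator $\delta=[\lambda_2\otimes m,-]$ makes the groups $\calE^j(n)\otimes V(n)$, $n\ge2$, into a cochain complex graded by arity. We denote it $\calE^j\otimes V$. It has the subcomplex $\calG^j\otimes V$, and \eqref{eq:ses} gives long exact sequences
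\begin{equation}\label{eq:les}
\cdots\to H^n(\calG^j\otimes V)\to H^n(\calE^j\otimes V)\to H^n(\calG^{j-1}\otimes V)\to H^{n+1}(\calG^j\otimes V)\to\cdots
\end{equation}

For a set $\Gamma$ of $j$ gaps, which we call \emph{marked}, let $\theta_\Gamma\in\calE^j(n)$ be the word that has the letter $a$ exactly in these gaps, multiplied by $(-1)^{\sum_{p\in\Gamma}p}$. This factor absorbs the Koszul signs, and
\[
\delta(\theta_\Gamma\otimes v)=(-1)^j\sum_{i=0}^{n+1}(-1)^i\,\theta_{d^i\Gamma}\otimes d^iv .
\]

We shall need the dual construction too. The transpose $d_i$ of $d^i$ acts on the dual basis vector $\theta^*_\Gamma\in\calE^r(n)^*$ by deleting the position $i$. The result is zero if $i$ is marked, or if the deletion moves a marked gap to one of the two extreme positions. For a simplicial abelian group $X$, let $C^r(X)$ be the chain complex with components $\calE^r(n)^*\otimes X(n)$, $n\ge2$, and differential $\sum_i(-1)^id_i\otimes d_i$.

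\begin{proposition}\label{prop:marked}
The complex $C^r(X)$ is acyclic for $r\ge2$. The homology of $C^1(X)$ is $X(0)$, placed in degree $2$.
\end{proposition}

\begin{proof}
Let $u,v\ge0$ with $u+v\ge1$. Consider the complex $X_{u,v}$ that has $X(u+c+v-1)$ in degree $c\ge0$, and whose differential is the alternating sum of the $c$ faces $d_u,\dots,d_{u+c-1}$. It is contractible. Up to sign, a contraction is given by the degeneracy $s_{u-1}$ if $u\ge1$, and by $s_{u+c}$ if $v\ge1$.

The $r$ marked gaps cut the remaining positions into runs of lengths $c_0,\dots,c_r$. The only constraints on these lengths are $c_0,c_r\ge1$. The differential is a sum $\partial_0+\dots+\partial_r$, where $\partial_s$ lowers $c_s$ by one. If $r\ge2$, filter by the sum of the $c_s$ with $s\ne1$. The associated graded complex is a sum of complexes $X_{u,v}$, so $C^r(X)$ is acyclic.

Let $r=1$. For fixed $c_1$, the complex with differential $\partial_0$ is $X_{0,c_1+1}$ with its bottom term removed. Its homology therefore sits at $c_0=1$, and $d_0$ identifies it with $X(c_1)$. Since $d_0d_i=d_{i-1}d_0$ for $i>0$, the complex induced by $\partial_1$ is $X_{1,0}$ with its bottom term removed. Its homology is $X(0)$, at $c_1=1$.
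\end{proof}

\subsection{Stanley--Reisner rings of associahedra as a simplicial ring}

The elements $h_I$ generate $S(n)$. If $I$ and $J$ meet, then
\begin{equation}\label{eq:straight}
(h_I-h_{I\cup J})(h_J-h_{I\cup J})=0,
\end{equation}
because an interval containing $I$ but not $J$ crosses every interval containing $J$ but not $I$. We call a monomial $h_{I_1}\cdots h_{I_d}$ \emph{nested} if its intervals form a nested family. Its \emph{height} is the number of pairs $s<t$ such that $I_s$ and $I_t$ are comparable by inclusion.

\begin{proposition}\label{prop:straight}
The relations \eqref{eq:straight} express every monomial that is not nested as a linear combination of nested monomials of greater height. They give a presentation of $S(n)$, and the nested monomials form a basis.
\end{proposition}

\begin{proof}
Choose crossing factors $h_I,h_J$ with $|I|+|J|$ maximal. Suppose that $h_K$ is a factor with $K\supsetneq J$. Then $K$ meets $I$, is not contained in $I$, and does not cross $I$ by maximality. Hence $K\supseteq I\cup J$. By symmetry, every factor comparable with $I$ or with $J$ is comparable with $I\cup J$. The substitution $h_Ih_J=h_{I\cup J}(h_I+h_J-h_{I\cup J})$ thus produces three monomials of greater height. The height is bounded in each degree, so the first claim follows. The other two follow by comparing ranks, since the nested monomials in the variables $x_I$ form a basis of $S(n)$.
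\end{proof}

Put $S(0)=S(1)=\Z$ and $h_{[l,l]}=0$. A weakly increasing map $f$ acts on generators by $h_{[l,r]}\mapsto h_{[f(l),f(r)]}$. For $0<i<n$, let $d_i\colon S(n)\to S(n-1)$ be induced by the map that merges $i$ and $i+1$. For $0\le i\le n$, let $s_i\colon S(n)\to S(n+1)$ be induced by the injection that misses $i+1$. Finally, let $d_0$ kill the $h_I$ with $1\in I$, let $d_n$ kill the $h_I$ with $n\in I$, and let both renumber the other generators. These maps preserve \eqref{eq:straight}. They satisfy the simplicial identities, since on generators they are the structure maps of the reduced chains of $\Delta^2/\partial\Delta^2$. So $S$ is a simplicial graded ring.

By \eqref{eq:composition} and the description of $h_I$ as a Chern class, the face $d_i$ induces on $H^\bullet(\calB(n))$ the transpose of $d^i$. The degeneracies do not descend to cohomology, which is why we work with $S$.

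\begin{proposition}\label{prop:dyck}
For $d\ge1$, the homology of the simplicial abelian group $S_d$ is $\Z$, placed in degree $2d$. For $d=1$, it is generated by $t_1\in S(2)$.
\end{proposition}

\begin{proof}
Degeneracies send nested monomials to nested monomials. Hence the normalised complex has a basis of those nested monomials in which every element of $\underline n$ is an endpoint of some factor. No element is both a left and a right endpoint. Going through $\underline n$, write one opening bracket for each factor that starts at the current element, and one closing bracket for each factor that ends there. This gives a Dyck word of length $2d$. The monomial is determined by this word together with a choice, for each pair of equal adjacent brackets, of whether or not they come from the same element. All choices occur.

The faces $d_0$ and $d_n$ kill our basis elements. For $0<i<n$, there are three cases.
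\begin{itemize}
\item If $i$ is a left endpoint and $i+1$ is a right endpoint, then $h_{[i,i+1]}$ is a factor, and $d_i$ gives zero.
\item If $i$ is a right endpoint and $i+1$ is a left endpoint, then $d_i$ creates a crossing and does not decrease the height. By Proposition~\ref{prop:straight}, the result is a combination of basis elements of greater height.
\item If $i$ and $i+1$ are endpoints of the same kind, then $d_i$ gives a basis element with the same Dyck word and the same height. Exactly one of the choices changes, from ``different'' to ``same''.
\end{itemize}
Filter by height. The associated graded complex is a direct sum over Dyck words. The summand of a word with $e$ pairs of equal adjacent brackets has a basis indexed by the subsets of an $e$-element set, and its differential removes each element in turn, with coefficient $\pm1$. If $e>0$, this is the cone of an isomorphism. The only word with $e=0$ is $()()\cdots()$, which contributes the monomial $t_1t_3\cdots t_{2d-1}$ in degree $2d$.
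\end{proof}

\subsection{Coefficients in homology}

\begin{theorem}\label{th:def}
Let $R$ be a commutative ring. The module $H^n(\calG^j\otimes\calH_w\otimes R)$ is free of rank one in the following cases, and is zero otherwise:
\[
w=0,\ j=0,\ n=2;\qquad w=1,\ j\ge1,\ n=j+2;\qquad w\ge2,\ j\ge0,\ n=2w+j .
\]
In particular, the homological degree $2w+1-n-j$ of every nonzero class is odd. The class with $w=j=1$ is $\lambda_3\otimes\nu_3$.
\end{theorem}

\begin{proof}
A complex of free abelian groups with free cohomology splits, so it suffices to treat $R=\Z$. We first show that $H^n(\calE^j\otimes\calH_w)$ is $\Z$ for
\begin{equation}\label{eq:list}
(w,j,n)=(0,0,2),\quad(0,1,2),\quad(1,1,3),\quad\text{and}\quad(w,0,2w)\text{ with }w\ge2,
\end{equation}
and is zero otherwise.

The dual complex has the components $\calE^j(n)^*\otimes H^{2w}(\calB(n))$. Replace $H^{2w}(\calB(n))$ by its Koszul resolution
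\[
\bigoplus_{e=0}^w\Lambda^e(\xi_1,\dots,\xi_{n-1})\otimes S_{w-e}(n),\qquad \xi_g\mapsto t_g .
\]
Let the faces act on the $\xi_g$ as they act on the $t_g$. We obtain a bicomplex, with total degree $n+e$, which computes the homology of the dual complex.

Fix $e$. The faces act on a monomial $\xi_\Xi$ by the same rule as on $\theta_\Xi^*$. Hence their action on $\theta^*_\Gamma\otimes\xi_\Xi$ is governed by the set $\Gamma\cup\Xi$. It follows that the $e$-th column is a direct sum of complexes $C^r(S_{w-e})$, with one summand for each way of writing $\underline r$ as the union of a $j$-element subset and an $e$-element subset.

By Proposition~\ref{prop:marked}, the summands with $r\ge2$ are acyclic. So are those with $r=1$ and $w>e$, because $S_d(0)=0$ for $d>0$. The remaining summands with $r=1$ have $e=w$ and $(w,j)=(0,1)$, $(1,0)$ or $(1,1)$. Each contributes $\Z$ in total degree $2+w$.

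The summands with $r=0$ have $e=j=0$. For $w\ge1$, we have $S_w(0)=S_w(1)=0$, so Proposition~\ref{prop:dyck} gives $\Z$ in degree $2w$. For $w=0$, the complex is $\Z\xleftarrow{0}\Z\xleftarrow{1}\Z\xleftarrow{0}\cdots$, starting in degree $2$, and it gives $\Z$ in degree $2$.

The only pair $(w,j)$ with two contributions is $(1,0)$. These are $\xi_1$ and $t_1$ in arity two, and the Koszul differential cancels them. This proves \eqref{eq:list}.

Now apply \eqref{eq:les}. We have $\calG^0=\calE^0$, and whenever $\calE^j\otimes\calH_w$ is acyclic,
\[
H^{n+1}(\calG^j\otimes\calH_w)\cong H^n(\calG^{j-1}\otimes\calH_w).
\]
This settles the case $w\ge2$. For $w=1$, the complex $\calG^0\otimes\calH_1$ is acyclic. Hence the cohomology of $\calG^1\otimes\calH_1$ is $\Z$ in arity three, where the complex itself is spanned by $\lambda_3\otimes\nu_3$. The cases $j\ge2$ follow. For $w=0$, the two classes in \eqref{eq:list} are $b\otimes\nu_2$ and $a\otimes\nu_2$, and $D$ maps the second to the first. So $\calG^j\otimes\calH_0$ is acyclic for $j=1$, and then for all $j\ge1$.
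\end{proof}

\begin{corollary}\label{cor:endo}
An endomorphism $f$ of the graded operad $\calH\otimes R$ that multiplies $\nu_2$ and $\nu_3$ by units is an automorphism.
\end{corollary}

\begin{proof}
For units $u,v$, there is an automorphism $\nu_n\mapsto u^{n-1}v^{n-2}\nu_n$. We may therefore assume that $f$ fixes $\nu_2$ and $\nu_3$. Suppose that it fixes $\nu_k$ for all $k<n$, where $n\ge4$. Comparing the equations $\kappa\star\kappa=0$ and $f(\kappa)\star f(\kappa)=0$ in arity $n+1$, we find that $\lambda_n\otimes(f(\nu_n)-\nu_n)$ is a $\delta$-cocycle. It has $w=j=n-2\ge2$, and $2w+j=3n-6\ne n$, so it is a coboundary. As $\calG^{n-2}(n-1)=0$, it is zero. By induction, $f$ is the identity.
\end{proof}

\subsection{Coefficients in homotopy}

The next proof uses the retractions of a coordinate subspace complement onto its full subcomplexes, a familiar tool in toric topology \cite{BP}.

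\begin{theorem}\label{th:homotopy}
For $q\ge3$ and $j\ge0$, the complex $\calE^j\otimes\pi_q(\calB)$ is contractible. Consequently, $\calG^j\otimes\Phi(\pi_q(\calB))$ is acyclic for every additive endofunctor $\Phi$ of abelian groups.
\end{theorem}

\begin{proof}
The space $U(n)$ is simply connected, and $\pi_q(\calB(n))=\pi_q(U(n))$ for $q\ge3$. Draw the interval $[l,r]$ as a chord joining the positions $l-1$ and $r$. Two intervals cross precisely when the four ends of their chords are distinct and alternate. So the injection $d^i$ of positions acts on proper intervals, and it preserves and reflects crossing.

Put $J=[2,n+1]$ for $i=0$, $J=[i,i+1]$ for $1\le i\le n$, and $J=[1,n]$ for $i=n+1$. Comparing \eqref{eq:composition} with \eqref{eq:cox}, we see that $d^i\colon\calB(n)\to\calB(n+1)$ lifts to the map $U(n)\to U(n+1)$, $y\mapsto y'$, where
\[
y'_{d^iK}=y_K,\qquad y'_J=0,\qquad y'_L=1\ \text{ for all other }L .
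\]
Moving $y'_J$ from $0$ to $1$ is a homotopy inside $U(n+1)$. Thus, on homotopy groups, $d^i$ is induced by renumbering the coordinates and giving all the new ones the value $1$.

Let $p_K$ be the endomorphism of $\pi_q(U(n))$ induced by replacing $y_K$ with $1$. These endomorphisms are commuting idempotents. Therefore
\[
\pi_q(U(n))=\bigoplus_EW(E),\qquad W(E)=\text{image of }\prod_{K\in E}(1-p_K)\prod_{K\notin E}p_K ,
\]
where $E$ runs over the sets of proper intervals. Let $U_E\subset U(n)$ be the retract defined by $y_K=1$ for $K\notin E$. Then $W(E)$ is the common kernel on $\pi_q(U_E)$ of the $p_K$ with $K\in E$. The space $U_E$ depends only on the crossing relation on $E$, so $d^i$ identifies $W(E)$ with $W(d^iE)$.

Clearly $W(\varnothing)=0$. If some $K\in E$ crosses no member of $E$, then $U_E=U_{E\setminus\{K\}}\times\CC$, and again $W(E)=0$. So we may restrict the sum to nonempty sets of chords in which each chord crosses another one. Such chords automatically represent proper intervals.

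The complex $\calE^j\otimes\pi_q(\calB)$ is thus a sum of groups $\theta_\Gamma\otimes W(E)$. Call a position \emph{occupied} if it is marked or is an end of a chord of $E$. There are $s\ge4$ occupied positions, and they cut the others into runs of lengths $c_0,\dots,c_s$. Each $d^i$ lengthens one run, and preserves the pattern of marks and chords on the occupied positions. For a fixed pattern, the numbers $c_1,\dots,c_{s-1}\ge0$ are arbitrary. The number $c_0$, or $c_s$, must be positive if the adjacent occupied position is marked, and is otherwise arbitrary too.

The summand of a given pattern is therefore the tensor product of $W(E)$ with $s+1$ complexes, one for each run. A run of length $c$ is lengthened by $c+1$ consecutive cofaces, which have alternating signs. So the factor corresponding to $c_1$ is
\[
\Z\xrightarrow{\pm1}\Z\xrightarrow{0}\Z\xrightarrow{\pm1}\Z\xrightarrow{0}\cdots,
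\]
which is contractible. This proves the first claim. Additive functors preserve contractibility, so the second claim follows from \eqref{eq:les} by induction on $j$.
\end{proof}

\section{Formality theorems}\label{sec:formality}

In this section, we prove that $\ncHyperCom$ has a unique chain model. We then show that the noncommutative framed little disks are formal over the integers as well.

\subsection{Intrinsic formality}

Given Theorem~\ref{th:def}, the argument is an obstruction theory of the kind introduced by Halperin and Stasheff \cite{HS}, organised by arity.

\begin{theorem}\label{th:intrinsic}
Let $R$ be a commutative ring, and let $\calQ$ be a dg ns operad over $R$ with $H_\bullet(\calQ)\cong\calH\otimes R$. Then there are quasi-isomorphisms of dg ns operads
\[
\calH\otimes R\xleftarrow{\ \sim\ }\calH_\infty\otimes R\xrightarrow{\ \sim\ }\calQ ,
\]
and they can be chosen to induce the given isomorphism on homology.
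\end{theorem}

\begin{proof}
The left arrow comes from Proposition~\ref{prop:DSV}. For the right one, we construct a Maurer--Cartan element $\sum_n\alpha_n$ with $\alpha_n\in\calG(n)\otimes\calQ(n)$. Choose cycles $\mu_2,\mu_3$ representing $\nu_2,\nu_3$. The associator of $\mu_2$ is a boundary. Hence, for a suitable $y\in\calQ(3)$ of degree one, the elements
\[
\alpha_2=\lambda_2\otimes\mu_2,\qquad\alpha_3=\lambda_3\otimes\mu_3+(b\otimes b)\otimes y
\]
solve the equation in arities at most three.

Let $n\ge4$. Suppose that $\alpha=\alpha_2+\dots+\alpha_{n-1}$ is such that $F=\partial\alpha+\alpha\star\alpha$ vanishes in arities below $n$. Since $\alpha$ is odd, the parallel compositions in $(\alpha\star\alpha)\star\alpha$ cancel in pairs, so $(\alpha\star\alpha)\star\alpha=\alpha\star(\alpha\star\alpha)$ over any ring. It follows that $\partial F=[F,\alpha]$. In arities $n$ and $n+1$, this reads
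\[
\partial F_n=0,\qquad\partial F_{n+1}=[F_n,\alpha_2].
\]
So the class of $F_n$ in $\calG(n)\otimes\calH(n)\otimes R$ is a $\delta$-cocycle. Its degree $-2$ is even. By Theorem~\ref{th:def}, it equals $\delta[\beta]$ for some cycle $\beta\in\calG(n-1)\otimes\calQ(n-1)$ of degree $-1$.

Replace $\alpha_{n-1}$ by $\alpha_{n-1}-\beta$. This does not change $F$ in arities below $n$, and it turns $F_n$ into $F_n-[\alpha_2,\beta]$, which is a boundary. We can now choose $\alpha_n$ to solve the equation in arity $n$. Each component is modified at most once, so the process yields a morphism $\calH_\infty\otimes R\to\calQ$.

For $n=4$, the class $[\beta]$ is a multiple of the cocycle $\lambda_3\otimes\nu_3$, for degree reasons. At this step we can therefore take $\beta=0$, so that $\alpha_2$ and $\alpha_3$ are never modified. The endomorphism of $\calH\otimes R$ induced by our morphism then fixes $\nu_2$ and $\nu_3$. It is the identity by the proof of Corollary~\ref{cor:endo}.
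\end{proof}

\begin{corollary}
The complex brick operad is formal over $\Z$, and over every commutative ring.
\end{corollary}

\subsection{The noncommutative framed little disks}

The operad $\As_{S^1}\rtimes S^1$ has one circle for each input and one for each gap. If we list these $2n-1$ coordinates from left to right, then $x\circ_iy$ is obtained from $x$ by replacing the coordinate $x_{2i-1}$ with the sequence $(x_{2i-1}y_1,\dots,x_{2i-1}y_{2m-1})$. The copies of $x_{2i-1}$ occupy consecutive places. For this reason, the diagonal on chains need not be cocommutative in the following proof.

\begin{proposition}\label{prop:framed}
The operad $\As_{S^1}\rtimes S^1$ is formal over $\Z$.
\end{proposition}

\begin{proof}
The same rule defines an operad $\calO_G$ for every simplicial group $G$. Using iterated coproducts, it also defines an operad $\calO_A$, with $\calO_A(n)=A^{\otimes(2n-1)}$, for every dg bialgebra $A$. Let $G$ be the nerve of $\Z$. Affine simplices with integer vertices give a weak equivalence of simplicial groups from $G$ to the singular complex of $\mathbb{R}/\Z$, so it suffices to consider $\calO_G$.

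Let $N$ denote normalised chains, and put $A=N(G)$. The Alexander--Whitney map $N(G^k)\to A^{\otimes k}$ is a quasi-isomorphism, and is multiplicative by its compatibility with the shuffle map \cite[\S17]{EM}. In $\calO_G$ we have $x\circ_iy=u(x)\cdot v(y)$, where $u$ repeats one coordinate in consecutive places, and $v$ adds units on both sides. Being natural and associative, the Alexander--Whitney map takes $u$ to an iterated coproduct and $v$ to an insertion of units. It is therefore a quasi-isomorphism of operads $N(\calO_G)\to\calO_A$.

The $1$-simplex $1\in\Z$ is a primitive cycle of square zero in $A$. It defines a quasi-isomorphism of bialgebras $H_\bullet(S^1)\to A$. We obtain a quasi-isomorphism $\calO_{H_\bullet(S^1)}\to\calO_A$ whose source has zero differential.
\end{proof}

\section{Topological models of the operad $\ncHyperCom$}\label{sec:top}

In this section, we construct morphisms to the brick operad by lifting along its Postnikov tower. We pass freely between topological and simplicial operads.

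\subsection{Eilenberg--MacLane operads}

For a bimodule $V$, the simplicial abelian groups $K(V(n),q)$ form an operad $K(V,q)$, with a point in arity one and nothing in arity zero. The composite of $v$ and $v'$ is $v\circ_i1+1\circ_iv'$, where $1$ denotes the appropriate element of $\As$.

\begin{proposition}\label{prop:EM}
Let $\calP$ be a ns topological operad with $H_\bullet(\calP;R)\cong\calH\otimes R$, and let $V$ be a bimodule in $R$-modules. Then
\[
\pi_i\Map(\calP,K(V,q))\cong\bigoplus_{n+j-2=q-i}H^n(\calG^j\otimes V).
\]
For $q=2$ and $i=0$, the component with $(n,j)=(3,1)$ records the induced map $H_2(\calP(3);R)\to V(3)$.
\end{proposition}

\begin{proof}
We may take $\calP$ to be a cofibrant simplicial operad. As $\calP(0)$ is empty, the space $\Map(\calP,\As)$ is contractible. Morphisms $\calP\to K(V,q)$ are the same as morphisms, over $R[\As]$, from $R[\calP]$ to the square-zero extension $R[\As]\ltimes K(V,q)$. This is a Quillen adjunction, so it identifies the derived mapping spaces. Normalised chains give a Quillen equivalence between ns operads in simplicial modules and in nonnegatively graded complexes \cite[Th.~1.1]{Mur}. Our space is therefore the derived space of morphisms
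\[
C_\bullet(\calP;R)\to R[\As]\ltimes s^qV
\]
over $R[\As]$, where $s^qV$ is $V$ placed in degree $q$.

By Theorem~\ref{th:intrinsic}, we may replace the source by the cofibrant operad $\calH_\infty\otimes R$. After rescaling, $\nu_2$ corresponds to the class of a point. Homotopy classes of morphisms are then homology classes of derivations with values in $s^qV$. The complex of derivations is a shift of $\prod_n\calG(n)\otimes V(n)$, with the differential $[\kappa,-]$. This differential equals $\delta$, because the $\nu_n$ with $n\ge3$ act on $V$ by zero. The generators dual to $\calG^j(n)$ have degree $n+j-2$, which gives the formula for $i=0$. The general case follows by looping. The last claim holds because the generator dual to $\lambda_3$ is a cycle representing $\nu_3$.
\end{proof}

\subsection{Uniqueness of the brick operad}

\begin{theorem}\label{th:main}
Let $\calP$ be a ns topological operad whose integral homology is isomorphic to $\ncHyperCom$ as a graded operad. Then the map
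\[
\Map(\calP,\calB)\longrightarrow\Hom\big(H_2(\calP(3)),H_2(\calB(3))\big)\cong\Z
\]
is a weak equivalence onto a discrete set. The morphisms corresponding to the two generators of $\Z$ induce isomorphisms on homology. If $\calP(n)$ is simply connected for all $n\ge1$, they are weak equivalences.
\end{theorem}

\begin{proof}
For a simply connected space $X$, let $\tau_qX$ be its $q$-th Postnikov section. For $q\ge2$, the $(q+1)$-st Postnikov section of the cofibre of $\tau_qX\to\tau_{q-1}X$ is a pointed space $K(\pi_qX,q+1)$. The space $\tau_qX$ is the homotopy fibre of the resulting map $\tau_{q-1}X\to K(\pi_qX,q+1)$. All these spaces are functors of $X$, and they preserve finite products up to weak equivalence.

Operads that are empty in arity zero and a point in arity one are the algebras over a multi-sorted algebraic theory. Their homotopy theory is that of the functors from this theory to spaces which preserve finite products up to weak equivalence \cite{Ber}, \cite[Cor.~5.5.9.3]{Lur}. We may therefore apply the above construction to $\calB$, and we obtain homotopy pullback squares of operads
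\[
\xymatrix@M=5pt{\tau_q\calB\ar[r]\ar[d]&\As\ar[d]\\ \tau_{q-1}\calB\ar[r]&K(\pi_q(\calB),q+1).}
\]
The lower right corner is indeed the operad defined above, because pointed Eilenberg--MacLane spaces of a fixed degree at least two form an $\infty$-category equivalent to the category of abelian groups. The operad $\calB$ is the homotopy limit of its Postnikov tower, and $\tau_2\calB\simeq K(\calH_1,2)$ by the Hurewicz theorem.

By Proposition~\ref{prop:EM} and Theorem~\ref{th:homotopy}, the space $\Map(\calP,K(\pi_q(\calB),q+1))$ is contractible for every $q\ge3$. Hence all the maps $\Map(\calP,\tau_q\calB)\to\Map(\calP,\tau_{q-1}\calB)$ with $q\ge3$ are weak equivalences, and
\[
\Map(\calP,\calB)\simeq\Map(\calP,K(\calH_1,2)).
\]
By Theorem~\ref{th:def}, the nonzero groups $H^n(\calG^j\otimes\calH_1)$ have $n+j-2=2j\ge2$. So the space on the right has contractible components. Its set of components is $H^3(\calG^1\otimes\calH_1)=\Z\,\lambda_3\otimes\nu_3$, and this proves the first claim.

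Fix an isomorphism $H_\bullet(\calP)\cong\calH$. A morphism corresponding to a generator of $\Z$ induces an endomorphism of $\calH$ that multiplies $\nu_2$ and $\nu_3$ by signs. By Corollary~\ref{cor:endo}, it is an isomorphism. The last claim is Whitehead's theorem.
\end{proof}

Taking $\calP=\calB$, and noting that complex conjugation has degree $-1$ on $\calB(3)=\mathbb{P}^1$, we get the following.

\begin{corollary}
The monoid of derived endomorphisms of $\calB$ is weakly equivalent to the multiplicative monoid $\Z$. The group of homotopy automorphisms of $\calB$ is weakly equivalent to $\Z/2$, generated by complex conjugation.
\end{corollary}

\begin{remark}
Simple connectivity cannot be dropped from the last claim of Theorem~\ref{th:main}. If $M$ is an acyclic space with nontrivial fundamental group, then the operad $\calB\times\As_M$ has homology $\ncHyperCom$ and is not weakly equivalent to $\calB$.
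\end{remark}

\subsection{One prime at a time}

Let $R$ be $\F_p$ or a subring of $\Q$, and let $L_R$ be localisation with respect to $R$-homology. It preserves finite products up to weak equivalence, so $L_R\calB$ is an operad. Its homotopy groups are $\pi_q(\calB)\otimes\Z_p$ in the first case, and $\pi_q(\calB)\otimes R$ in the second.

\begin{theorem}\label{th:local}
If $\calP$ is a ns topological operad with $H_\bullet(\calP;R)\cong\calH\otimes R$, then $L_R\calP\simeq L_R\calB$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:endo}, it suffices to find a derived morphism $\calP\to L_R\calB$ that is bijective on $H_2(-;R)$ in arity three. For $R\subseteq\Q$, the proof of Theorem~\ref{th:main} applies with all the bimodules tensored by $R$.

Let $R=\F_p$, and let $V=\pi_q(\calB)$. For each $k$, the operad $K(V\otimes\Z_p,k)$ is the homotopy limit of the operads $K(V/p^rV,k)$, and there are fibre sequences
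\[
K(V/p^{r+1}V,k)\to K(V/p^rV,k)\to K(p^rV/p^{r+1}V,k+1).
\]
The bimodule $p^rV/p^{r+1}V$ consists of $\F_p$-vector spaces, and is an additive functor of $V$. For $q\ge3$, Proposition~\ref{prop:EM} and Theorem~\ref{th:homotopy} therefore show that $\Map(\calP,K(V\otimes\Z_p,q+1))$ is contractible. As before, we get
\[
\Map(\calP,L_R\calB)\simeq\Map(\calP,K(\calH_1\otimes\Z_p,2)).
\]
The class $\lambda_3\otimes\nu_3$ defines a morphism $\calP\to K(\calH_1\otimes\F_p,2)$. The successive obstructions to lifting it lie in $\pi_0\Map(\calP,K(\calH_1\otimes\F_p,3))$, which is zero by Theorem~\ref{th:def}. Any lift has the required property.
\end{proof}

\section{The brick operad as a homotopy quotient}\label{sec:quotient}

In this section, we establish the homotopy pushout square \eqref{eq:pushout}. Here $S^1$ and $*$ are regarded as operads concentrated in arity one. We follow the suggestion of \cite[Sec.~7.4]{DSV} to resolve $\As_{S^1}\rtimes S^1$ by manifolds with corners. Khoroshkin and Willwacher \cite{KW} use associahedra in a similar way for the real moduli spaces of curves.

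\subsection{A cofibrant model}

Let $\calB_+(n)\subset\calB(n)$ consist of the points all of whose components have nonnegative real homogeneous coordinates. By \eqref{eq:composition}, these spaces form a suboperad. The moment map identifies $\calB_+(n)$ with the Loday polytope, and its intersections with the torus orbits with the open faces \cite[Sec.~4.2]{Ful}. So $\calB_+(n)$ is a ball. As an operad in sets, $\calB_+$ is freely generated by the interiors $\calB_+^\circ(n)$, $n\ge2$.

Put
\[
\calW=(\As_{S^1}\times\calB_+)\rtimes S^1,
\]
where the circle acts diagonally on $\As_{S^1}$ and trivially on $\calB_+$. The projection $\calW\to\As_{S^1}\rtimes S^1$ is a weak equivalence under $S^1$. Let $T_n\subset(S^1)^{n-1}$ be the subtorus on which the first coordinate is $1$. We embed $T_n\times\calB_+(n)$ in $\calW(n)$ by giving all the input circles the value $1$.

\begin{proposition}\label{prop:cof}
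As an operad in sets, $\calW$ is the coproduct of $S^1$ with the free operad on the sets $T_n\times\calB_+^\circ(n)$, $n\ge2$. The inclusion $S^1\to\calW$ is a cofibration of ns topological operads.
\end{proposition}

\begin{proof}
An element of the coproduct is a planar tree with a generator $(\tau_v,x_v)$ at each vertex $v$, and with an element of $S^1$ on each edge, including the root and the leaves. Its image in $\calW$ is as follows. The component in $\calB_+$ is the composite of the $x_v$. The gaps belonging to $v$ carry $\tau_v$, multiplied by the labels of all the edges between $v$ and the root. Each input carries the product of the labels on its path to the root. The first datum recovers the tree and the $x_v$. The second recovers the $\tau_v$ and the labels of the edges leaving the vertices, and the third recovers the labels of the leaves. This proves the first claim.

Let $\calF_n\subset\calW$ be the suboperad generated by the elements of arity at most $n$, so that $\calF_1=S^1$. It contains $T_n\times\calB_+(n)$, and $T_n\times\partial\calB_+(n)$ lies in $\calF_{n-1}$. Form the pushout of $\calF_{n-1}$ along the morphism of free operads induced by the relative CW complex
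\[
T_n\times\partial\calB_+(n)\subset T_n\times\calB_+(n).
\]
By the first claim, this pushout maps to $\calF_n$ by a continuous bijection. Each of its components is a continuous image of a finite union of compact spaces indexed by trees, and $\calF_n$ is Hausdorff. So the bijection is a homeomorphism, and $\calF_{n-1}\to\calF_n$ is a cofibration. The filtration of $\calW$ by the $\calF_n$ is finite in each arity, which gives the second claim.
\end{proof}

\subsection{Proof of the conjecture}

\begin{theorem}\label{th:quotient}
The homotopy pushout of the diagram $*\leftarrow S^1\to\As_{S^1}\rtimes S^1$ of ns topological operads is weakly equivalent to the complex brick operad.
\end{theorem}

\begin{proof}
The model category of ns operads in compactly generated spaces is left proper \cite[Th.~0.1]{BB}. By Proposition~\ref{prop:cof}, the homotopy pushout is therefore the strict pushout $\calW\sqcup_{S^1}*$.

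Define $\calW\to\calB$ by forgetting the input circles and sending $(\tau,x)\in(S^1)^{n-1}\times\calB_+(n)$ to $\tau\cdot x$. By \eqref{eq:composition}, we have
\[
(\tau\cdot x)\circ_i(\tau'\cdot x')=(\tau\circ_i\tau')\cdot(x\circ_ix'),
\]
and the diagonal circle acts trivially on each brick manifold. So this is a morphism of operads, and it factors through $\calW\sqcup_{S^1}*$.

As an operad in sets, $\calW\sqcup_{S^1}*$ is free on the sets $T_n\times\calB^\circ_+(n)$, whereas $\calB$ is free on the open torus orbits. Our morphism identifies the generators, by polar decomposition. In each arity it is thus a continuous bijection from a compact space to a Hausdorff space, hence a homeomorphism.
\end{proof}

\end{document}
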